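\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sf}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dms}{\delta_{\mathrm{MS}}}
\newcommand{\bdms}{\bar\delta_{\mathrm{MS}}}
\newcommand{\db}{\delta_{\mathrm{B}}}
\newcommand{\lb}{\lambda_{\mathrm{B}}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
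\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}^\eps}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}^s_\eps}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of Maxwell-Stefan stability]{A short proof of the stability of the Maxwell-Stefan system in the diffusion asymptotics of the Boltzmann multi-species equation}
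\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondesan and Briant proved that a local Maxwellian built on a small solution of the flux-incompressible Maxwell-Stefan system is stable for the multi-species Boltzmann equation on the torus, uniformly in the Knudsen number $\eps$. We give a short proof of their theorem, for the same cutoff collision kernels. We linearize around the global equilibrium only and treat velocity derivatives by the Leibniz formula, so that the linearized operator is used only through its spectral gap and an elementary bilinear bound. The hypocoercive norm is explicit, and the smallness thresholds are the same for all Sobolev indices $s\geq3$ and all $\eps\in(0,1]$. We also show that a bound on the time derivative of the common velocity, implicit in the original proof, cannot be omitted, and we prove what remains true without it.
\end{abstract}

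\maketitle
\tableofcontents

\section{Introduction}

Consider a dilute gas on the torus $\T^3$, made of $N\geq2$ inert monatomic species with masses $m_1,\dots,m_N$. Its state is a vector $\bF=(F_1,\dots,F_N)$ of densities $F_i(t,x,v)$. Binary elastic collisions are described by the operator $\bQ=(Q_1,\dots,Q_N)$, where
\[
Q_i(\bF,\bG)=\sum_{j=1}^N\int_{\R^3\times\Sf}B_{ij}(|v-v_*|,\cos\vartheta)\big(F_i'G_j^{\prime*}-F_iG_j^*\big)\dd v_*\dd\sigma .
\]
The superscripts $\prime$, $\prime*$ and $*$ mean evaluation at $v'$, $v'_*$ and $v_*$. Here $\cos\vartheta=\sigma\cdot\frac{v-v_*}{|v-v_*|}$ and
\[
v'=\frac{m_iv+m_jv_*+m_j|v-v_*|\sigma}{m_i+m_j},\qquad
v'_*=\frac{m_iv+m_jv_*-m_i|v-v_*|\sigma}{m_i+m_j}.
\]
The hypotheses on the kernels are those of \cite{BriDau,BonBri}.
\begin{itemize}
\item[(H1)] $B_{ij}=B_{ji}$.
\item[(H2)] $B_{ij}=\Phi_{ij}(|v-v_*|)\,b_{ij}(\cos\vartheta)$.
\item[(H3)] $\Phi_{ij}(r)=C^\Phi_{ij}r^\gamma$, with $C^\Phi_{ij}>0$ and $\gamma\in[0,1]$.
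\item[(H4)] Almost everywhere, $0<b_{ij}(\cos\vartheta)\leq C|\sin\vartheta||\cos\vartheta|$ and $b'_{ij}\leq C$. In addition,
\[
\inf_{\sigma_1,\sigma_2\in\Sf}\int_{\Sf}\min\{b_{ii}(\sigma_1\cdot\sigma_3),b_{ii}(\sigma_2\cdot\sigma_3)\}\dd\sigma_3>0 .
\]
\end{itemize}

The involution $(v,v_*,\sigma)\mapsto(v',v'_*,\frac{v-v_*}{|v-v_*|})$ preserves the measure $B_{ij}\dd v\dd v_*\dd\sigma$. Together with the exchange of the two particles, it gives the usual weak form
\begin{equation}\label{weak}
\sum_i\int Q_i(\bF,\bF)\varphi_i\dd v=\frac12\sum_{i,j}\int B_{ij}F_iF_j^*\big(\varphi_i'+\varphi_j^{\prime*}-\varphi_i-\varphi_j^*\big)\dd v\dd v_*\dd\sigma .
\end{equation}
The last factor vanishes for the \emph{collision invariants} $\psi_i=p_i+m_i(q\cdot v+r|v|^2)$, where $p_i,r\in\R$ and $q\in\R^3$. We fix constants $c_{i,\infty}>0$ and the global equilibrium
\[
\mu_i(v)=c_{i,\infty}\Big(\frac{m_i}{2\pi}\Big)^{3/2}e^{-m_i|v|^2/2},\qquad \bQ(\bmu,\bmu)=0 .
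\]

In the diffusive scaling, with Knudsen number $\eps$, the Boltzmann equation is
\begin{equation}\label{BE}
\partial_t\bF^\eps+\frac1\eps\,v\cdot\nabla_x\bF^\eps=\frac1{\eps^2}\,\bQ(\bF^\eps,\bF^\eps).
\end{equation}
Boudin, Grec and Salvarani \cite{BGS} inserted in \eqref{BE} a local Maxwellian in which each species has its own velocity,
\begin{equation}\label{Meps}
M_i^\eps(t,x,v)=\frac{c_i(t,x)}{c_{i,\infty}}\,\mu_i\big(v-\eps u_i(t,x)\big).
\end{equation}
They formally obtained the Maxwell-Stefan system, whose flux-incompressible form is
\begin{equation}\label{MS}
\partial_tc_i+\nabla_x\cdot(c_iu_i)=0,\qquad
-\nabla_xc_i=\sum_jc_ic_j\frac{u_i-u_j}{\Delta_{ij}},\qquad
\nabla_x\cdot\sum_ic_iu_i=0,
\end{equation}
with constants $\Delta_{ij}=\Delta_{ji}>0$.

Bondesan and Briant constructed small global solutions of \eqref{MS} in \cite{BonBri2}. In \cite[Theorem~2.2]{BonBri} they proved that solutions of \eqref{BE} which start within $O(\eps)$ of the corresponding $\bM$ remain so for all times. Following the approach of \cite{Caf,DMEL}, they linearize around $\bM$, which is not an equilibrium of the mixture. Their proof therefore needs an approximate spectral gap for the resulting operator \cite{BBBG} and a study of the source $\eps^{-3}\bQ(\bM,\bM)$. It also computes and differentiates the Carleman kernels for unequal masses, and proceeds by induction on the Sobolev index. Briant and Grec \cite{BriGre} applied this theory to the Fick system. Chen, Jiang and Luo \cite{CJL} extended it to the non-isothermal case, again by linearizing around the local Maxwellian.

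This article proves the theorem of \cite{BonBri} without any of these steps. It rests on three observations.

First, $\bM=\bmu+\eps\bg$ with $\bg$ small, so $\bF^\eps$ can be constructed as a perturbation of $\bmu$. The Maxwellian $\bM$ is then subtracted from a solution that is already known, and it enters only through a linear source term.

Second, $\bQ$ commutes with translations in $v$, so velocity derivatives obey the Leibniz formula. The commutator of $\partial_v^\beta$ with the linearized operator is thus a sum of collision operators acting on lower derivatives, and the Cauchy-Schwarz inequality bounds it. The spectral gap can be applied directly to $\partial_v^\beta\bff$, because the fluid part of a velocity derivative is of lower order.

Third, one small parameter placed in front of each velocity derivative makes all commutators small at once. Weights that decrease quickly with the order of differentiation make the constants independent of the Sobolev index.

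Several ingredients are not ours. The spectral gap is due to Briant and Daus \cite{BriDau}, after \cite{DJMZ} for equal masses, and it is also an input of \cite{BonBri}. The mixed term in the norm comes from Mouhot and Neumann \cite{MouNeu} (see also \cite{Vil}), and its scaling in $\eps$ from Briant \cite{Bri}. Estimates uniform in $\eps$ near a global Maxwellian are classical for one species \cite{BarUka,Guo06,Bri}; see \cite{FanQi} for a mixture with equal masses. The Leibniz formula for the collision operator and the bilinear bound are standard tools \cite{Guo03,MouVil}. Our positivity argument adapts Di~Blasio's weighted $L^1$ estimate \cite{DiB} to the negative part of the solution, in the spirit of \cite{LuZha}. The contribution here is the way these tools are combined. No lemma of \cite{BonBri} or \cite{BBBG} is used.

Section~\ref{sec:main} introduces the norm and states the theorem. Section~\ref{sec:cauchy} deduces the theorem from four lemmas, which are proved in Section~\ref{sec:technical}. Appendix~\ref{app} shows that the time regularity assumed on the fluid velocity cannot be dropped.

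\section{Main result}\label{sec:main}

\subsection{Notations and conventions}
Bold letters denote $N$-vectors. We normalize $|\T^3|=1$, write $\la v\ra=(1+|v|^2)^{1/2}$, and set
\[
\la\bff,\bg\ra=\sum_i\int_{\T^3\times\R^3}f_ig_i\,\mu_i^{-1}\dd x\dd v,\qquad
\|\bff\|^2=\la\bff,\bff\ra,\qquad \|\bff\|_\pm=\|\la v\ra^{\pm\gamma/2}\bff\| .
\]
The corresponding spaces are $L^2$ and $L^2_\pm$, so that $L^2_-$ is the dual of $L^2_+$. The Sobolev spaces in $(x,v)$ built on them are $H^s$ and $H^s_\pm$. When we integrate in $v$ only, we write $\la\cdot,\cdot\ra_v$, $|\cdot|_0$ and $|\cdot|_\pm$. The usual Sobolev space on $\T^3$ is $H^s_x$. Equations are understood in the sense of distributions.

Let $\pi$ be the $\la\cdot,\cdot\ra_v$-orthogonal projection onto the space of vectors $(\psi_i\mu_i)_i$, where $\bm\psi$ is a collision invariant. It is determined by the moments $\sum_i\int f_i\psi_i\dd v$. We put
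\[
\bff^\perp=\bff-\pi\bff,\qquad \Pi\bff=\int_{\T^3}\pi\bff\dd x .
\]
In \cite{BonBri}, $\pi$ and $\Pi$ are called $\pi_{\bL}$ and $\pi_{\bT^\eps}$.

The \emph{kinetic data} are $N$, $m_i$, $c_{i,\infty}$ and $B_{ij}$. The letter $C$ and the symbol $\lesssim$ involve constants that depend only on the kinetic data. Constants in $O(\cdot)$ may also depend on the $\Delta_{ij}$ and on the number $K$ below. None of these constants depends on $\eps$, $s$, $t$ or $\dms$.

\subsection{Statement of the result and strategy}
Fix $K\geq1$. Given an integer $s\geq3$ and $\dms\geq0$, we consider the following conditions on the fluid quantities.
\begin{itemize}
\item[(M1)] $(\bc,\bu)$ solves \eqref{MS}, with $c_i=c_{i,\infty}+\eps\tilde c_i$, $u_i=\bar u+\eps\tilde u_i$ and
\[
\nabla_x\cdot\bar u=0,\qquad\sum_i\tilde c_i=0,\qquad\sum_ic_i\tilde u_i=0 .
\]
\item[(M2)] $\|\tilde\bc\|_{L^\infty_tH^{s+3}_x}+\|\bar u\|_{L^\infty_tH^{s+3}_x}\leq K\dms$, and $\bar u\in C^0(\R_+;H^s_x)$.
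\item[(M3)] $\|\partial_t\bar u\|_{L^\infty_tH^s_x}\leq K\dms$.
\end{itemize}
The solutions used in \cite{BonBri} are those of \cite[Theorem~2.1]{BonBri2}, taken with $s+5$ derivatives and with a prescribed field $\bar u$ that is continuous in time. They satisfy (M1) and (M2), with $K$ depending only on the $c_{i,\infty}$. Condition (M3) is discussed in Remark~\ref{rem}.

\medskip
\noindent\textbf{Choice of the unknown.} Define
\[
\bGam(\bg,\bh)=\tfrac12\big(\bQ(\bg,\bh)+\bQ(\bh,\bg)\big),\qquad \bL=2\bGam(\bmu,\cdot),\qquad
\bT=\frac1{\eps^2}\bL-\frac1\eps\,v\cdot\nabla_x .
\]
Then $\bF^\eps=\bmu+\eps\bh$ solves \eqref{BE} if and only if
\begin{equation}\label{eqh}
\partial_t\bh=\bT\bh+\frac1\eps\bGam(\bh,\bh).
\end{equation}
We shall solve \eqref{eqh} first, and then estimate $\bff=\bh-(\bM-\bmu)/\eps$.

\medskip
\noindent\textbf{Choice of the norm.} Let $\kappa\in(0,\frac14]$, to be fixed in Lemma~\ref{lem:hypo}. For $z=(\alpha,\beta)\in\N^3\times\N^3$, put $|z|=|\alpha|+|\beta|$ and
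\[
D^z=D^{\alpha,\beta}=2^{-|z|^2}\,\frac{\kappa^{2|\beta|}}{\beta!}\,\partial_x^\alpha\partial_v^\beta,\qquad
\eps_z=\begin{cases}1&\text{if }\beta=0,\\ \eps&\text{if }\beta\neq0.\end{cases}
\]
Sums over $z$ always run over $|z|\leq s$, and $k$ runs over $\{1,2,3\}$. We define
\begin{gather*}
(\bff,\bg)_\cE=\sum_z\eps_z^2\la D^z\bff,D^z\bg\ra,\qquad
\cI(\bff,\bg)=\sum_{|\alpha|<s}\sum_k\la D^{\alpha+e_k,0}\bff,D^{\alpha,e_k}\bg\ra,\\
(\bff,\bg)_{\cH}=(\bff,\bg)_\cE+\kappa\eps\big(\cI(\bff,\bg)+\cI(\bg,\bff)\big).
\end{gather*}
The associated quadratic form has the shape required in \cite{BonBri}:
\begin{equation}\label{norm}
\begin{split}
\|\bff\|_{\cH}^2=\sum_{|\alpha|\leq s}a_\alpha\|\partial_x^\alpha\bff\|^2
&+\eps\sum_{|\alpha|\leq s}\ \sum_{k:\,\alpha_k>0}b_{\alpha,k}\la\partial_x^\alpha\bff,\partial_{v_k}\partial_x^{\alpha-e_k}\bff\ra\\
&+\eps^2\sum_{|\alpha|+|\beta|\leq s,\ \beta\neq0}d_{\alpha,\beta}\|\partial_x^\alpha\partial_v^\beta\bff\|^2 ,
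\end{split}
\end{equation}
with $a_\alpha=4^{-|\alpha|^2}$, $b_{\alpha,k}=2\kappa^3a_\alpha$ and $d_{\alpha,\beta}=4^{-(|\alpha|+|\beta|)^2}\kappa^{4|\beta|}/(\beta!)^2$.

\begin{theorem}\label{thm}
Assume \textup{(H1)--(H4)}. There are constants $\kappa,\db,\lb>0$, depending only on the kinetic data, and $\bdms,C_{\mathrm B}>0$, depending also on $K$ and the $\Delta_{ij}$, such that the following holds for every integer $s\geq3$ and every $\eps\in(0,1]$.
\begin{itemize}
\item[(i)] With equivalence constants that depend on $s$ but not on $\eps$,
\[
\|\bff\|_{\cH}^2\sim\sum_{|\alpha|\leq s}\|\partial_x^\alpha\bff\|^2+\eps^2\sum_{|\alpha|+|\beta|\leq s,\ \beta\neq0}\|\partial_x^\alpha\partial_v^\beta\bff\|^2 .
\]
\item[(ii)] Let $\dms\in[0,\bdms]$, let $(\bc,\bu)$ satisfy \textup{(M1)--(M3)}, and define $\bM$ by \eqref{Meps}. Let $\bff^\ini\in H^s$ satisfy
\[
\|\bff^\ini\|_{\cH}\leq\db,\qquad\|\Pi\bff^\ini\|\leq K\dms .
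\]
There is a unique $\bff\in C^0(\R_+;H^s)$ such that $\bff(0)=\bff^\ini$ and $\bF^\eps=\bM+\eps\bff$ solves \eqref{BE}. If $\bF^\eps(0)\geq0$, then $\bF^\eps\geq0$. Moreover,
\begin{equation}\label{stab}
\|\bF^\eps(t)-\bM(t)\|_{\cH}\leq\eps\db\qquad\text{for all }t\geq0 .
\end{equation}
\item[(iii)] If \textup{(M3)} is dropped from \textup{(ii)}, then existence, uniqueness and positivity still hold, and
\[
\|\bF^\eps(t)-\bM(t)\|_{\cH}\leq\eps\big(e^{-\lb t}\|\bff^\ini\|_{\cH}+C_{\mathrm B}\dms\big).
\]
In particular, \eqref{stab} still holds when $\|\bff^\ini\|_{\cH}\leq\db/2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
\leavevmode
\begin{itemize}
\item[(a)] Parts (i) and (ii) are \cite[Theorem~2.2]{BonBri}, with $s_0=3$ and $\eps_0=1$. Uniqueness holds here in all of $C^0(\R_+;H^s)$, with no smallness condition on the competing solution. All constants can be computed from the spectral gap and the data.
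\item[(b)] Condition (M3) is not listed in \cite[Theorem~2.2]{BonBri}, but the proof there uses it. In \cite[Section~4.6]{BonBri}, $\partial_t\bu$ is shown to be $O(\dms)$ by inverting the Maxwell-Stefan matrix. That matrix annihilates the common velocity $\bar u$, so the bound on $\partial_t\bar u$ is an assumption. Appendix~\ref{app} shows that without it \eqref{stab} is false, with the same radius $\db$ for the data and the solution, for every choice of coefficients in \eqref{norm}. Part (iii) covers that case.
\item[(c)] The proof uses $\bM$ only through the conclusions of Lemma~\ref{lem:M}, so it applies to any profile that satisfies them. In particular the $\Delta_{ij}$ may be arbitrary positive symmetric constants. Stability at order $\eps$ therefore does not identify the diffusion coefficients; compare \cite[Remark~2.3(ii)]{BonBri}.
\end{itemize}
\end{remark}

\section{Perturbative Cauchy theory for the Boltzmann multi-species equation}\label{sec:cauchy}

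\subsection{Hypocoercive formalism}
We use the functionals $\cE(\bff)^2=(\bff,\bff)_\cE$ and
\begin{gather*}
\cE_-(\bff)^2=\sum_z\eps_z^2\|D^z\bff\|_-^2,\qquad
\cW(\bff)^2=\sum_z\|D^z\bff\|_+^2,\\
\cP(\bff)^2=\frac1{\eps^2}\sum_{|\alpha|\leq s}\|D^{\alpha,0}\bff^\perp\|_+^2,\qquad
\cD(\bff)^2=\cW(\bff)^2+\cP(\bff)^2 .
\end{gather*}
Clearly $\cE_-\leq\cE\leq\cW\leq\cD$. Each derivative $D^{\alpha+e_k,0}$ occurs at most three times in $\cI$, so $2\eps|\cI(\bff,\bff)|\leq\sqrt3\,\cE(\bff)^2$. Since $\kappa\leq\frac14$,
\begin{equation}\label{equiv}
\tfrac12\cE(\bff)^2\leq\|\bff\|_{\cH}^2\leq\tfrac32\cE(\bff)^2 .
\end{equation}
This proves Theorem~\ref{thm}(i).

The one result of kinetic theory that we quote involves only the velocity variable and the global equilibrium.

\begin{theorem}[Spectral gap {\cite[Theorems~2.1(i) and 3.3]{BriDau}}]\label{gap}
Under \textup{(H1)--(H4)}, $\ker\bL$ is the range of $\pi$, and there is an explicit $\lambda_{\bL}>0$ such that $\la\bL\bff,\bff\ra_v\leq-\lambda_{\bL}|\bff^\perp|_+^2$ whenever $|\bff|_+<\infty$.
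\end{theorem}

The next four lemmas are proved in Section~\ref{sec:technical}.

\begin{lemma}[Controls on the collision operator]\label{lem:Q}
For functions of $v$,
\begin{gather}
|\bGam(\bg,\bh)|_-\lesssim|\bg|_0|\bh|_++|\bg|_+|\bh|_0,\qquad \pi\bGam(\bg,\bh)=0,\label{bil}\\
|\pi\partial_{v_k}\bw|_+\lesssim|\pi\bw|_0 .\label{pidv}
\end{gather}
For $\bg,\bh\in H^s_+$, uniformly in $\kappa$,
\begin{equation}\label{prod}
\cE_-\big(\bGam(\bg,\bh)\big)\lesssim\cE(\bg)\cW(\bh)+\cW(\bg)\cE(\bh).
\end{equation}
\end{lemma}

Differentiating the transport term gives $D^z\bT\bff=-\eps^{-1}v\cdot\nabla_xD^z\bff+\bT^z\bff$, where
\begin{equation}\label{Tz}
\bT^z\bff=\frac1{\eps^2}D^z\bL\bff-\frac{\kappa^2}\eps\sum_{k:\,\beta_k>0}D^{\alpha+e_k,\beta-e_k}\bff .
\end{equation}
The operator $v\cdot\nabla_x$ is skew-symmetric. For smooth, rapidly decaying $\bff$, the quantities $(\bT\bff,\bff)_\cE$ and $(\bT\bff,\bff)_{\cH}$ are therefore unchanged if every $D^z\bT\bff$ is replaced by $\bT^z\bff$. We take this as their definition for $\bff\in H^s_+$. It makes sense because $\bT^z\bff\in L^2_-$ by \eqref{prod}.

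\begin{lemma}[Hypocoercivity]\label{lem:hypo}
There are $\kappa\in(0,\frac14]$ and $\lambda_0>0$, depending only on the kinetic data, such that for all $\bff\in H^s_+$
\begin{align}
(\bT\bff,\bff)_\cE&\leq-\lambda_0\cD(\bff)^2+C\cE(\bff)^2,\label{garding}\\
(\bT\bff,\bff)_{\cH}&\leq-\lambda_0\cD(\bff)^2+C\|\Pi\bff\|^2 .\label{hypo}
\end{align}
\end{lemma}

From now on $\kappa$ has this value. The next lemma says that a source with no fluid part gains a factor $\eps$.

\begin{lemma}[Source terms]\label{lem:S}
Let $\bff\in H^s_+$ and $\bG,\bR\in H^s_-$, with $\pi\bG=0$. Then
\[
|(\bR,\bff)|\lesssim\cE_-(\bR)\,\cD(\bff),\qquad |(\bG,\bff)|\lesssim\eps\,\cE_-(\bG)\,\cD(\bff),
\]
where $(\cdot,\cdot)$ stands for either $(\cdot,\cdot)_\cE$ or $(\cdot,\cdot)_{\cH}$.
\end{lemma}

\begin{lemma}[The local Maxwellian]\label{lem:M}
Assume \textup{(M1)} and \textup{(M2)}, with $\dms$ below a threshold that depends only on the kinetic data, $K$ and the $\Delta_{ij}$. Then $\bg=(\bM-\bmu)/\eps$ belongs to $C^0(\R_+;H^s_+)$, and $\cW(\bg)=O(\dms)$. If \textup{(M3)} also holds, then
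\[
\bT\bg-\partial_t\bg=\frac1\eps\bG^\eps+\bR^\eps,\qquad\pi\bG^\eps=0,\qquad\cE_-(\bG^\eps)+\cE_-(\bR^\eps)=O(\dms).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm}}\leavevmode

\medskip
\noindent\textbf{Step 1 -- The energy estimate.}
We recall the Lions-Magenes lemma \cite[Chapter~III, Lemma~1.2]{Tem}. If $V\subset H\subset V'$ is a Hilbert triple, $w\in L^2(0,T;V)$ and $\partial_tw\in L^2(0,T;V')$, then $w\in C^0([0,T];H)$ and $\ddt\|w\|_H^2=2\la\partial_tw,w\ra$.

Suppose that $\bw\in L^2_\loc(\R_+;L^2_+)$ and $(\partial_t+\eps^{-1}v\cdot\nabla_x)\bw=\br\in L^2_\loc(\R_+;L^2_-)$. The shift $x\mapsto x+tv/\eps$ preserves $\|\cdot\|$ and $\|\cdot\|_\pm$, so the lemma applies to $\bw(t,x+tv/\eps,v)$. It gives
\begin{equation}\label{LM}
\bw\in C^0(\R_+;L^2),\qquad\ddt\|\bw\|^2=2\la\br,\bw\ra .
\end{equation}
By polarization, the product rule holds for the scalar product of two such functions.

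\begin{prop}\label{prop:energy}
Let $\bff\in L^2_\loc(\R_+;H^s_+)$ solve $\partial_t\bff=\bT\bff+\eps^{-1}\bG+\bR$, where $\bG,\bR\in L^2_\loc(\R_+;H^s_-)$ and $\pi\bG=0$. Then $\bff\in C^0(\R_+;H^s)$ and
\begin{equation}\label{energy}
\ddt\|\bff\|_{\cH}^2+\lambda_0\cD(\bff)^2\lesssim\|\Pi\bff\|^2+\cE_-(\bG)^2+\cE_-(\bR)^2 .
\end{equation}
\end{prop}

\begin{proof}
Apply \eqref{LM} to the functions $D^z\bff$, for which $\br=\bT^z\bff+D^z(\eps^{-1}\bG+\bR)$. This gives continuity and the identity $\frac12\ddt\|\bff\|_{\cH}^2=(\bT\bff+\eps^{-1}\bG+\bR,\bff)_{\cH}$. Conclude with \eqref{hypo}, Lemma~\ref{lem:S} and Young's inequality.
\end{proof}

\noindent\textbf{Step 2 -- Existence near the global equilibrium.}

\begin{prop}\label{prop:exist}
There is $r_0>0$, depending only on the kinetic data, with the following property. If $\cE(\bh^\ini)\leq r_0$, then \eqref{eqh} has a solution $\bh\in C^0(\R_+;H^s)\cap L^2_\loc(\R_+;H^s_+)$ with $\bh(0)=\bh^\ini$. It satisfies $\cE(\bh(t))\lesssim\cE(\bh^\ini)$ and $\Pi\bh(t)=\Pi\bh^\ini$ for all $t\geq0$.
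\end{prop}

\begin{proof}
We first solve the linear problem
\begin{equation}\label{lin}
\partial_t\bh=\bT\bh+\eps^{-1}\bG,\qquad\bh(0)=\bh^\ini,
\end{equation}
for $\bG\in L^2_\loc(\R_+;H^s_-)$ with $\pi\bG=0$, by Galerkin's method. Let $E_n$ be the space of vectors $(P_i\mu_i)_i$, where each $P_i$ is a trigonometric polynomial of degree at most $n$ in $x$ and a polynomial of degree at most $n$ in $v$. Define $\bh_n(t)\in E_n$ by the linear differential system
\[
\la\partial_t\bh_n-\bT\bh_n-\eps^{-1}\bG,\bm\phi\ra=0,\qquad\la\bh_n(0)-\bh^\ini,\bm\phi\ra=0\qquad\text{for all }\bm\phi\in E_n .
\]
The operator $\partial_{v_k}$ raises the degree of $P_i$ in $v$ by one. Its adjoint $-\partial_{v_k}-m_iv_k$ maps $P_i\mu_i$ to $-(\partial_{v_k}P_i)\mu_i$, and so lowers the degree by one. Hence $\Lambda=\sum_z\eps_z^2(D^z)^*D^z$ maps $E_n$ into itself. Since $\la\cdot,\Lambda\bm\phi\ra=(\cdot,\bm\phi)_\cE$, both identities also hold for $(\cdot,\cdot)_\cE$. Taking $\bm\phi=\bh_n$ and using \eqref{garding} and Lemma~\ref{lem:S}, we get
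\[
\cE(\bh_n(0))\leq\cE(\bh^\ini),\qquad\ddt\cE(\bh_n)^2+\lambda_0\cD(\bh_n)^2\lesssim\cE(\bh_n)^2+\cE_-(\bG)^2 .
\]
A subsequence therefore converges weakly in $L^2_\loc(\R_+;H^s_+)$ to some $\bh$. For almost every $t$, the function
\[
\bh(t)-\bh^\ini-\int_0^t(\bT\bh+\eps^{-1}\bG)\dd\tau
\]
is orthogonal to every $E_n$. Its Fourier coefficients in $x$ are integrable against $e^{|v|}$ and all their moments vanish, so it is zero. Thus $\bh$ solves \eqref{lin}. Testing against the $x$-independent elements of $\ker\bL$ gives $\Pi\bh(t)=\Pi\bh^\ini$.

Let $\cX$ be the Banach space of those $\bh\in C^0(\R_+;H^s)$ for which
\[
\|\bh\|_\cX^2=\sup_{t\geq0}\Big(\cE(\bh(t))^2+\int_t^{t+1}\cW(\bh)^2\dd\tau\Big)<\infty .
\]
Apply Gr\"onwall's lemma to \eqref{energy}, using $\|\bh\|_{\cH}^2\leq\frac32\cD(\bh)^2$, and then integrate \eqref{energy} over $[t,t+1]$. This shows that the solution of \eqref{lin} is unique in $L^2_\loc(\R_+;H^s_+)$ and that
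\[
\|\bh\|_\cX^2\lesssim\cE(\bh^\ini)^2+\sup_{t\geq0}\int_t^{t+1}\cE_-(\bG)^2\dd\tau .
\]
For $\bw\in\cX$, let $\Psi(\bw)$ solve \eqref{lin} with $\bG=\bGam(\bw,\bw)$. By \eqref{prod}, there is $C_0$ depending only on the kinetic data such that
\begin{align*}
\|\Psi(\bw)\|_\cX&\leq C_0\big(\cE(\bh^\ini)+\|\bw\|_\cX^2\big),\\
\|\Psi(\bw_1)-\Psi(\bw_2)\|_\cX&\leq C_0\|\bw_1+\bw_2\|_\cX\|\bw_1-\bw_2\|_\cX .
\end{align*}
With $r_0=1/(8C_0^2)$, the map $\Psi$ is a contraction of the closed ball of radius $2C_0\cE(\bh^\ini)$. Its fixed point is the required solution.
\end{proof}

\noindent\textbf{Step 3 -- Uniqueness and positivity.}

\begin{prop}\label{prop:unique}
There is $r_1>0$, depending only on the kinetic data, with the following property. Let $\bh\in C^0(\R_+;H^s)$ solve \eqref{eqh}, with $\eps\cE(\bh(t))\leq r_1$ for all $t$. Then $\bh$ is the only solution in $C^0(\R_+;H^s)$ with initial value $\bh(0)$. If $\bF=\bmu+\eps\bh$ is nonnegative at $t=0$, it remains so.
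\end{prop}

\begin{proof}
An integration by parts gives, for a scalar function $w\in C_c^\infty(\R^3)$,
\[
-2\int m_iv_k\,w\,\partial_{v_k}w\,\mu_i^{-1}\dd v=\int(m_i+m_i^2v_k^2)\,w^2\mu_i^{-1}\dd v .
\]
By the Cauchy-Schwarz inequality and density, $|v_k\bw|_0\lesssim|\partial_{v_k}\bw|_0$. Since $H^2_x\subset L^\infty_x$, the $H^3$ norm therefore controls $\sup_x|\cdot|_+$.

Let $\tilde\bh$ be a second solution and set $\bw=\bh-\tilde\bh$, so that $\partial_t\bw=\bT\bw+\eps^{-1}\bGam(\bh+\tilde\bh,\bw)$. The functions $a(t)=\sup_x|\bh+\tilde\bh|_0$ and $b(t)=\sup_x|\bh+\tilde\bh|_+\geq a(t)$ are continuous. We use \eqref{LM}, Theorem~\ref{gap}, \eqref{bil} and the bound $\|\bw\|_+\leq\|\bw^\perp\|_++C\|\bw\|$ to obtain
\[
\frac12\ddt\|\bw\|^2\leq-\frac{\lambda_{\bL}-C\eps a}{\eps^2}\|\bw^\perp\|_+^2+\frac{Cb}\eps\|\bw\|\,\|\bw^\perp\|_+ .
\]
If $\bw(t_0)=0$, then $\eps a(t_0)\lesssim r_1$. For $r_1$ small, we thus have $C\eps a\leq\lambda_{\bL}/2$ on some interval $[t_0,t_0+\tau]$ with $\tau>0$. On that interval $\ddt\|\bw\|^2\lesssim b^2\|\bw\|^2$, so $\bw=0$ there. By continuity, $\bw=0$ on $\R_+$.

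For positivity, let $F_i^-=\max(-F_i,0)$ and $\psi_i=1+m_i|v|^2$, and take $\varphi_i=-\psi_i\mathbf 1_{\{F_i<0\}}$ in \eqref{weak}. Since $\bm\psi$ is a collision invariant, $-\psi_i-\psi_j^*\leq\varphi_i'+\varphi_j^{\prime*}\leq0$. Checking the four possible signs of $(F_i,F_j^*)$ gives
\[
F_iF_j^*\big(\varphi_i'+\varphi_j^{\prime*}-\varphi_i-\varphi_j^*\big)\leq F_i^-|F_j^*|\psi_j^*+(F_j^-)^*|F_i|\psi_i .
\]
Set $n(t)=\sum_i\int F_i^-\psi_i\dd x\dd v$. The chain rule along characteristics and the bound $B_{ij}\lesssim\la v\ra\la v_*\ra$ yield
\[
\eps^2n'(t)=\sum_i\int Q_i(\bF,\bF)\varphi_i\dd x\dd v\lesssim n(t)\,\sup_x\sum_j\int|F_j|\la v\ra^3\dd v .
\]
The supremum is at most $C\sup_x|\bF|_0$, which is bounded in time. Hence $n(0)=0$ implies $n\equiv0$.
\end{proof}

\noindent\textbf{Step 4 -- Conclusion.}
Assume (M1) and (M2). Let $\bg$ be as in Lemma~\ref{lem:M}, and put $\bh^\ini=\bff^\ini+\bg(0)$. We choose $\db$ small in terms of the kinetic data, and then $\bdms$ small. By \eqref{equiv},
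\[
\cE(\bh^\ini)\leq\sqrt2\,\db+O(\dms)\leq2\db,\qquad\|\Pi\bh^\ini\|=O(\dms).
\]
Propositions~\ref{prop:exist} and \ref{prop:unique} give a unique solution $\bh$ of \eqref{eqh}, with $\cE(\bh)\lesssim\db$ and $\|\Pi\bh\|=O(\dms)$. Set $\bff=\bh-\bg$, so that $\bM+\eps\bff=\bmu+\eps\bh$. Since $\bg\in C^0(\R_+;H^s_+)$, this proves existence, uniqueness and positivity in both (ii) and (iii).

Now assume (M3). By Lemma~\ref{lem:M},
\[
\partial_t\bff=\bT\bff+\frac1\eps\big(\bGam(\bh,\bh)+\bG^\eps\big)+\bR^\eps .
\]
We have $\|\Pi\bff\|=O(\dms)$, and \eqref{prod} gives
\[
\cE_-\big(\bGam(\bh,\bh)\big)\leq C\db\cW(\bh)\leq C\db\cD(\bff)+O(\dms).
\]
Proposition~\ref{prop:energy} therefore implies
\[
\ddt\|\bff\|_{\cH}^2+(\lambda_0-C\db^2)\,\cD(\bff)^2\leq O(\dms^2).
\]
We require $C\db^2\leq\lambda_0/2$ and put $\lb=\lambda_0/6$. Since $\|\bff\|_{\cH}^2\leq\frac32\cD(\bff)^2$, Gr\"onwall's lemma gives, for some $C_1=O(1)$,
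\begin{equation}\label{final}
\|\bff(t)\|_{\cH}^2\leq e^{-2\lb t}\|\bff^\ini\|_{\cH}^2+(1-e^{-2\lb t})\,C_1^2\dms^2 .
\end{equation}
If $C_1\bdms\leq\db$, the right-hand side is at most $\db^2$. This proves (ii).

Without (M3), apply the same computation to \eqref{eqh} itself, where $\bG^\eps$ and $\bR^\eps$ are absent. It gives \eqref{final} with $\bh$ in place of $\bff$. Since $\|\bg\|_{\cH}=O(\dms)$, the triangle inequality yields the bound in (iii). The last assertion of (iii) follows if we also require $C_{\mathrm B}\bdms\leq\db/2$. \qed

\section{Technical proofs of the hypocoercivity properties}\label{sec:technical}

For $\zeta\in\mathbb C^3$ we have $|\mu_i(v+\zeta)|\leq\mu_i(v)e^{m_i(|v||\zeta|+|\zeta|^2/2)}$. Hence $\zeta\mapsto\la v\ra^2\bmu(v+\zeta)$ is an entire function for the norm $|\cdot|_0$, and Cauchy's estimates give
\begin{equation}\label{cauchy}
\sum_{\beta\in\N^3}\frac{2^{|\beta|}}{\beta!}\,\big|\la v\ra^2\partial_v^\beta\bmu\big|_0\leq C .
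\end{equation}
In particular $\cW(\bmu)\leq C$.

\subsection{Proof of Lemma \ref{lem:Q}}
Write $\hat f_i=f_i/\mu_i$. The measure $\mathrm d\Sigma_{ij}=B_{ij}\mu_i\mu_j^*\dd v\dd v_*\dd\sigma$ is invariant under the exchange of pre- and post-collisional velocities. Therefore
\begin{align*}
\big|\la\bQ(\bg,\bh),\bff\ra_v\big|&=\Big|\sum_{i,j}\int\hat g_i\hat h_j^*\,(\hat f_i'-\hat f_i)\dd\Sigma_{ij}\Big|\\
&\leq2\sum_{i,j}\Big(\int(\hat g_i\hat h_j^*)^2\dd\Sigma_{ij}\Big)^{1/2}\Big(\int\hat f_i^2\dd\Sigma_{ij}\Big)^{1/2}.
\end{align*}
Since $B_{ij}\lesssim\la v\ra^\gamma+\la v_*\ra^\gamma$, this is at most $C(|\bg|_0|\bh|_++|\bg|_+|\bh|_0)|\bff|_+$. Duality gives the bound in \eqref{bil}. The identity $\pi\bGam=0$ follows by polarizing \eqref{weak}.

If $\bm\psi$ is a collision invariant, so is $\partial_{v_k}\bm\psi$. After an integration by parts, the moments that define $\pi\partial_{v_k}\bw$ are thus linear combinations of those that define $\pi\bw$. This proves \eqref{pidv}.

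For \eqref{prod}, we may assume by density that $\bg$ and $\bh$ are smooth with compact support. Use $v-v_*$ as the integration variable in $\bQ$. The kernel then does not depend on $v$, and each of $v_*,v',v'_*$ is $v$ plus a vector independent of $v$. So the Leibniz formula holds in $v$ as well as in $x$. With $y=(\alpha',\beta')$, it reads
\begin{equation}\label{leibniz}
D^z\bGam(\bg,\bh)=\sum_{y+y'=z}\omega_{y,y'}\,\bGam(D^y\bg,D^{y'}\bh),\qquad
\omega_{y,y'}=\binom{\alpha}{\alpha'}4^{-|y||y'|}\leq2^{-|y||y'|}.
\end{equation}
The last inequality holds because $\binom{\alpha}{\alpha'}\leq\binom{|y|+|y'|}{|y|}\leq(1+|y'|)^{|y|}\leq2^{|y||y'|}$.

By symmetry, it suffices to treat the terms with $|y|\leq|y'|$. For these, $\omega_{y,y'}\leq2^{-|y|^2}$, and $|y|+2\leq s$ because $|y|\leq s/2$ and $s\geq3$. Taking up to two more derivatives in $x$ changes the weight of $D^y$ by a factor at most $2^{4|y|+4}$. The embedding $H^2_x\subset L^\infty_x$ thus gives
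\[
\sup_x\eps_y|D^y\bg|_0\lesssim16^{|y|}\cE(\bg),\qquad\sup_x|D^y\bg|_+\lesssim16^{|y|}\cW(\bg).
\]
Since $\eps_z\leq\min(\eps_y,\eps_{y'})$, we deduce from \eqref{bil} that
\[
\eps_z\,\omega_{y,y'}\|\bGam(D^y\bg,D^{y'}\bh)\|_-\lesssim2^{4|y|-|y|^2}\Big(\cE(\bg)\|D^{y'}\bh\|_++\cW(\bg)\,\eps_{y'}\|D^{y'}\bh\|\Big).
\]
Take the $\ell^2$ norm in $y'$ for fixed $y$, and then sum over $y$. As $\sum_{y\in\N^6}2^{4|y|-|y|^2}<\infty$, Minkowski's inequality gives \eqref{prod}. \qed

\subsection{Proof of Lemma \ref{lem:hypo}}
In this proof the constants do not depend on $\kappa$. We write $\cP$, $\cW$ for $\cP(\bff)$, $\cW(\bff)$, and set
\[
\cV^2=\sum_{z:\,\beta\neq0}\|D^z\bff\|_+^2,\qquad\cY^2=\sum_{|\alpha|<s}\sum_k\|D^{\alpha+e_k,0}\bff\|^2 .
\]
Split each $D^{\alpha,0}\bff$ into its fluid and microscopic parts. The norms $|\cdot|_0$ and $|\cdot|_+$ are equivalent on $\ker\bL$, and Poincar\'e's inequality gives $\|\pi\bff\|\lesssim\cY+\|\Pi\bff\|$. Hence
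\begin{equation}\label{poincare}
\cD(\bff)^2\lesssim\cP^2+\cV^2+\cY^2+\|\Pi\bff\|^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 1 -- Commutators.} By \eqref{leibniz} with $\bg=\bmu$, the difference $D^z\bL\bff-\bL D^z\bff$ is a combination of the terms $\bGam(D^{0,\beta'}\bmu,D^{\alpha,\beta-\beta'}\bff)$ with $0\neq\beta'\leq\beta$, and the coefficients are at most $2$. By \eqref{cauchy}, $\sum_{\beta'\neq0}|D^{0,\beta'}\bmu|_+\lesssim\kappa^2$. So \eqref{bil}, Minkowski's inequality and \eqref{Tz} give
\begin{equation}\label{comm}
\sum_z\|D^z\bL\bff-\bL D^z\bff\|_-^2+\sum_z\|\eps^2\bT^z\bff-\bL D^z\bff\|_-^2\lesssim\kappa^4\cW^2 .
\end{equation}
Both differences vanish when $\beta=0$. When $\beta_k>0$, we have $D^z=\theta\kappa^2\partial_{v_k}D^{\alpha,\beta-e_k}$ for some $\theta\in(0,1]$, so \eqref{pidv} gives
\begin{equation}\label{fluid}
\sum_{z:\,\beta\neq0}\|\pi D^z\bff\|_+^2\lesssim\kappa^4\cW^2 .
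\end{equation}

\smallskip
\noindent\textbf{Step 2 -- The diagonal terms.} By Theorem~\ref{gap}, the terms with $\beta=0$ contribute at most $-\lambda_{\bL}\cP^2$ to $(\bT\bff,\bff)_\cE$. For $\beta\neq0$ we use the gap in the form
\[
\la\bL\bw,\bw\ra\leq-\frac{\lambda_{\bL}}2\|\bw\|_+^2+\lambda_{\bL}\|\pi\bw\|_+^2,\qquad\bw=D^z\bff .
\]
By \eqref{comm} and \eqref{fluid}, these terms contribute at most $-\frac{\lambda_{\bL}}2\cV^2+C\kappa^4\cW^2+C\kappa^2\cW\cV$. Young's inequality gives
\begin{equation}\label{diag}
(\bT\bff,\bff)_\cE\leq-\lambda_{\bL}\cP^2-\frac{\lambda_{\bL}}4\cV^2+C\kappa^4\cW^2 .
\end{equation}
Since $\cY^2+\|\Pi\bff\|^2\leq4\cE(\bff)^2$, estimate \eqref{garding} follows from \eqref{diag} and \eqref{poincare} when $\kappa$ is small.

\smallskip
\noindent\textbf{Step 3 -- The mixed term.} Fix $|\alpha|<s$ and $k$, and let $\bw=D^{\alpha+e_k,0}\bff$. We have $\bL\bw=\bL\bw^\perp$. We also have $\pi D^{\alpha,e_k}\bL\bff=0$, by \eqref{bil} and \eqref{pidv}. Hence, by \eqref{Tz},
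\begin{multline*}
\eps\la\bT^{\alpha+e_k,0}\bff,D^{\alpha,e_k}\bff\ra+\eps\la\bw,\bT^{\alpha,e_k}\bff\ra\\
=-\kappa^2\|\bw\|^2+\frac1\eps\la\bL\bw^\perp,D^{\alpha,e_k}\bff\ra+\frac1\eps\la\bw^\perp,D^{\alpha,e_k}\bL\bff\ra .
\end{multline*}
Sum over $\alpha$ and $k$. The operator $\bL$ is bounded from $L^2_+$ to $L^2_-$ by \eqref{bil}, so \eqref{comm} shows that the sum is at most $-\kappa^2\cY^2+C\cP(\cV+\kappa^2\cW)$. Multiply by $\kappa$, add \eqref{diag}, and use $\kappa^3\cP\cW\leq\kappa^2\cP^2+\kappa^4\cW^2$. This gives
\[
(\bT\bff,\bff)_{\cH}\leq-\Big(\frac{\lambda_{\bL}}4-C\kappa\Big)(\cP^2+\cV^2)-\kappa^3\cY^2+C\kappa^4\cW^2 .
\]
For $\kappa$ small, \eqref{poincare} absorbs the last term and leaves
\[
(\bT\bff,\bff)_{\cH}\leq-\frac{\kappa^3}2(\cP^2+\cV^2+\cY^2)+C\|\Pi\bff\|^2 .
\]
A second use of \eqref{poincare} proves \eqref{hypo}. \qed

\subsection{Proof of Lemma \ref{lem:S}}
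The bound for $\bR$ is the Cauchy-Schwarz inequality. For $\bG$, note that $\pi D^z\bG=0$ for every $z$, by \eqref{pidv}. So every factor $D^{\alpha,0}\bff$ paired with a derivative of $\bG$ may be replaced by $D^{\alpha,0}\bff^\perp$. This gives
\begin{gather*}
\sum_{|\alpha|\leq s}|\la D^{\alpha,0}\bG,D^{\alpha,0}\bff\ra|+\eps|\cI(\bff,\bG)|\lesssim\cE_-(\bG)\,\eps\cP(\bff),\\
\eps^2\sum_{z:\,\beta\neq0}|\la D^z\bG,D^z\bff\ra|+\eps|\cI(\bG,\bff)|\lesssim\cE_-(\bG)\,\eps\cW(\bff).
\end{gather*}
These are all the terms of $(\bG,\bff)_\cE$ and $(\bG,\bff)_{\cH}$. \qed

\subsection{Proof of Lemma \ref{lem:M}}\leavevmode

\smallskip
\noindent\textbf{Step 1 -- The fluid quantities.} Let $\cA$ be the space of functions $\phi(t,x)$ with norm
\[
\|\phi\|_\cA=\operatorname*{ess\,sup}_{t\geq0}\Big(\sum_{|\alpha|\leq s}\|D^{\alpha,0}\phi(t)\|_{L^2_x}^2\Big)^{1/2}\leq\|\phi\|_{L^\infty_tH^s_x}.
\]
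The proof of \eqref{prod}, applied to the ordinary product, gives $\|\phi_1\phi_2\|_\cA\lesssim\|\phi_1\|_\cA\|\phi_2\|_\cA$. By the product rule, the same inequality holds for the norms
\[
\|\phi\|_{\cA_2}=\sum_{|\alpha|\leq2}\|\partial_x^\alpha\phi\|_\cA,\qquad
\|\phi\|_\cB=\|\phi\|_\cA+\|\nabla_x\phi\|_\cA+\|\partial_t\phi\|_\cA .
\]
Thus $\cA$, $\cA_2$ and $\cB$ are Banach algebras, with constants independent of $s$. By (M1) and \eqref{MS},
\begin{equation}\label{fluideq}
A(\bc)\tilde\bu=-\nabla_x\tilde\bc,\qquad\partial_t\tilde c_i=-\nabla_x\cdot(\tilde c_i\bar u+c_i\tilde u_i),
\end{equation}
where the matrix $A(\bc)$ is defined by $(A(\bc)X)_i=\sum_jc_ic_j\big(\Delta_{ij}^{-1}(X_i-X_j)+X_j\big)$. The constant matrix $A(\bc_\infty)$ is invertible, because
\[
X\cdot A(\bc_\infty)X=\frac12\sum_{i,j}\frac{c_{i,\infty}c_{j,\infty}}{\Delta_{ij}}(X_i-X_j)^2+\Big(\sum_ic_{i,\infty}X_i\Big)^2>0\qquad\text{for }X\neq0 .
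\]
Suppose that $\tilde\bc$ and $\nabla_x\tilde\bc$ are $O(\dms)$ in one of the three algebras. For $\dms$ small, a Neumann series then inverts $A(\bc)$ in that algebra, and $\tilde\bu$ is $O(\dms)$ there too.

By (M2), this applies to $\cA_2$. The second equation in \eqref{fluideq} then shows that $\partial_t\tilde\bc$ and $\partial_t\nabla_x\tilde\bc$ are $O(\dms)$ in $\cA$, so it also applies to $\cB$. Hence $\tilde\bc$ and $\tilde\bu$ are $O(\dms)$ in $\cB$. The field $\bar u$ is $O(\dms)$ in $\cA$, and also in $\cB$ if (M3) holds.

\smallskip
\noindent\textbf{Step 2 -- Expansion of $\bM$.} Put $\rho_i=\tilde c_i/c_{i,\infty}$. Expanding $\mu_i(v-\eps u_i)$ in its Taylor series, we find $\bg=\bg^0+\eps\bg^1$, where
\begin{gather*}
g_i^0=\rho_i\mu_i-\bar u\cdot\nabla_v\mu_i=(\rho_i+m_i\bar u\cdot v)\mu_i,\\
g_i^1=-(\tilde u_i+\rho_iu_i)\cdot\nabla_v\mu_i+(1+\eps\rho_i)\sum_{|\beta|\geq2}\eps^{|\beta|-2}(-u_i)^\beta\,\frac{\partial_v^\beta\mu_i}{\beta!}.
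\end{gather*}
Both have the form $w_i=\sum_\beta\phi_{i,\beta}(t,x)\,\partial_v^\beta\mu_i/\beta!$. By Step 1, for $\dms$ small, the coefficients $\phi_{i,\beta}$ are $O(\dms)$ in $\cA$, uniformly in $\beta$. Under (M3) the same holds in $\cB$.

For such a series $\bw$ and for $p\in\{1,v_1,v_2,v_3\}$, the inequality $2^{-|z|^2}\leq2^{-|\alpha|^2}$ gives
\begin{equation}\label{series}
\cW(p\,\bw)\lesssim\sup_{i,\beta}\|\phi_{i,\beta}\|_\cA\sum_{\beta,\beta'}\frac{|\partial_v^{\beta'}(p\,\partial_v^\beta\bmu)|_+}{\beta!\,\beta'!}\lesssim\sup_{i,\beta}\|\phi_{i,\beta}\|_\cA .
\end{equation}
The double sum is finite by \eqref{cauchy}, because
\[
\frac{\partial_v^{\beta'}(v_kw)}{\beta'!}=v_k\frac{\partial_v^{\beta'}w}{\beta'!}+\mathbf 1_{\{\beta'_k>0\}}\frac{\partial_v^{\beta'-e_k}w}{(\beta'-e_k)!},\qquad
\sum_{\beta+\beta'=\beta''}\frac1{\beta!\,\beta'!}=\frac{2^{|\beta''|}}{\beta''!}.
\]
Hence $\cW(\bg^0)$ and $\cW(\bg^1)$ are $O(\dms)$. The coefficients are continuous in time with values in $H^s_x$, and the series converge uniformly in time, so $\bg\in C^0(\R_+;H^s_+)$.

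\smallskip
\noindent\textbf{Step 3 -- The source.} Assume (M3). Since $\bg^0\in\ker\bL$, we have $\bT\bg-\partial_t\bg=\eps^{-1}\bG^\eps+\bR^\eps$ with
\[
\bG^\eps=\bL\bg^1-v\cdot\nabla_x\bg^0,\qquad\bR^\eps=-v\cdot\nabla_x\bg^1-\partial_t\bg .
\]
Apply \eqref{series} to the series with coefficients $\partial_{x_k}\phi_{i,\beta}$ and $\partial_t\phi_{i,\beta}$, and apply \eqref{prod} to $\bL\bg^1=2\bGam(\bmu,\bg^1)$. This gives $\cE_-(\bG^\eps)+\cE_-(\bR^\eps)=O(\dms)$.

Finally, $\pi\bL\bg^1=0$. For a collision invariant $\psi_i=p_i+m_i(q\cdot v+r|v|^2)$, a computation of Gaussian moments gives
\[
\sum_i\int\psi_i\,v\cdot\nabla_xg_i^0\dd v=\sum_ic_{i,\infty}(p_i+5r)\,\nabla_x\cdot\bar u+q\cdot\nabla_x\sum_i\tilde c_i .
\]
This vanishes by (M1), so $\pi\bG^\eps=0$. \qed

\appendix
\section{The time regularity of the common velocity}\label{app}

\begin{prop}
Fix $s\geq3$, $\db>0$ and $\dms>0$, and take any coefficients in \eqref{norm} for which Theorem~\ref{thm}\textup{(i)} holds. If $\eps$ is small, the conclusion of Theorem~\ref{thm}\textup{(ii)} fails for some smooth $(\bc,\bu)$ satisfying \textup{(M1)} and \textup{(M2)}, and some $\bff^\ini$ with $\|\bff^\ini\|_{\cH}=\db$ and $\Pi\bff^\ini=0$.
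\end{prop}

\begin{proof}
Suppose that the conclusion always holds, and fix $\bff^\ini$ with $\|\bff^\ini\|_{\cH}=\db$ and $\Pi\bff^\ini=0$. The choice $\bc=\bc_\infty$, $\bu=0$ gives a solution $\bh\in C^0(\R_+;H^s)$ of \eqref{eqh} with $\bh(0)=\bff^\ini$ and $\|\bh(t)\|_{\cH}\leq\db$. For $\eps$ small, it is unique by Proposition~\ref{prop:unique}.

Let $\chi:\R_+\to[0,1]$ be smooth, with $\chi(0)=0$ and $\chi(1)=1$. For $\tau>0$, take $\bc=\bc_\infty$ and $u_i=\bar u=\dms\,\chi(t/\tau)\,e_1$. Conditions (M1) and (M2) hold. Since $\bM(0)=\bmu$, the corresponding solution of \eqref{BE} is still $\bmu+\eps\bh$. At time $\tau$, the bound \eqref{stab} reads
\[
\|\bh(\tau)-\bg_*\|_{\cH}\leq\db,\qquad\text{where }\bg_*=\frac{\bmu(\cdot-\eps\dms e_1)-\bmu}\eps\neq0 .
\]
Letting $\tau\to0$ gives $\|\bff^\ini-\bg_*\|_{\cH}\leq\db$. The same holds with $-\bff^\ini$ in place of $\bff^\ini$. The parallelogram law then yields $\db^2+\|\bg_*\|_{\cH}^2\leq\db^2$, a contradiction.
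\end{proof}

\begin{thebibliography}{99}

\bibitem{BarUka} C.~Bardos and S.~Ukai, The classical incompressible Navier-Stokes limit of the Boltzmann equation, \emph{Math. Models Methods Appl. Sci.} 1 (1991), 235--257.

\bibitem{BBBG} A.~Bondesan, L.~Boudin, M.~Briant and B.~Grec, Stability of the spectral gap for the Boltzmann multi-species operator linearized around non-equilibrium Maxwell distributions, arXiv:1811.08350.

\bibitem{BonBri} A.~Bondesan and M.~Briant, Stability of the Maxwell-Stefan system in the diffusion asymptotics of the Boltzmann multi-species equation, \emph{Comm. Math. Phys.} 382 (2021), 381--440. Statements and numbering refer to the preprint arXiv:1910.08357.

\bibitem{BonBri2} A.~Bondesan and M.~Briant, Perturbative Cauchy theory for a flux-incompressible Maxwell-Stefan system, arXiv:1910.03279.

\bibitem{BGS} L.~Boudin, B.~Grec and F.~Salvarani, The Maxwell-Stefan diffusion limit for a kinetic model of mixtures, \emph{Acta Appl. Math.} 136 (2015), 79--90.

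\bibitem{Bri} M.~Briant, From the Boltzmann equation to the incompressible Navier-Stokes equations on the torus: a quantitative error estimate, \emph{J. Differential Equations} 259 (2015), 6072--6141.

\bibitem{BriDau} M.~Briant and E.~S.~Daus, The Boltzmann equation for a multi-species mixture close to global equilibrium, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 1367--1443; arXiv:1601.00326.

\bibitem{BriGre} M.~Briant and B.~Grec, Rigorous derivation of the Fick cross-diffusion system from the multi-species Boltzmann equation in the diffusive scaling, arXiv:2003.07891.

\bibitem{Caf} R.~E.~Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, \emph{Comm. Pure Appl. Math.} 33 (1980), 651--666.

\bibitem{CJL} X.~Chen, N.~Jiang and Y.-L.~Luo, The non-isothermal Maxwell-Stefan asymptotics of the multi-species Boltzmann equations, arXiv:2508.03311.

\bibitem{DJMZ} E.~S.~Daus, A.~J\"ungel, C.~Mouhot and N.~Zamponi, Hypocoercivity for a linearized multispecies Boltzmann system, \emph{SIAM J. Math. Anal.} 48 (2016), 538--568.

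\bibitem{DMEL} A.~De Masi, R.~Esposito and J.~L.~Lebowitz, Incompressible Navier-Stokes and Euler limits of the Boltzmann equation, \emph{Comm. Pure Appl. Math.} 42 (1989), 1189--1214.

\bibitem{DiB} G.~Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, \emph{Comm. Math. Phys.} 38 (1974), 331--340.

\bibitem{FanQi} Z.~Fang and K.~Qi, From the Boltzmann equation for gas mixture to the two-fluid incompressible hydrodynamic system, arXiv:2408.03570.

\bibitem{Guo03} Y.~Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, \emph{Arch. Ration. Mech. Anal.} 169 (2003), 305--353.

\bibitem{Guo06} Y.~Guo, Boltzmann diffusive limit beyond the Navier-Stokes approximation, \emph{Comm. Pure Appl. Math.} 59 (2006), 626--687.

\bibitem{LuZha} X.~Lu and Y.~Zhang, On nonnegativity of solutions of the Boltzmann equation, \emph{Transport Theory Statist. Phys.} 30 (2001), 641--657.

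\bibitem{MouNeu} C.~Mouhot and L.~Neumann, Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus, \emph{Nonlinearity} 19 (2006), 969--998.

\bibitem{MouVil} C.~Mouhot and C.~Villani, Regularity theory for the spatially homogeneous Boltzmann equation with cut-off, \emph{Arch. Ration. Mech. Anal.} 173 (2004), 169--212.

\bibitem{Tem} R.~Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.

\bibitem{Vil} C.~Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\end{thebibliography}

\end{document}
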